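\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pol}{\mathcal{P}}
\newcommand{\wv}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\lid}{\mathrm{lid}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\inte}{\operatorname{int}}

\title{A $(3+\varepsilon)$-Approximation Algorithm for Maximum Hidden Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

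\begin{document}
\maketitle

\begin{abstract}
A \emph{hidden set} in a polygon consists of points no two of which see each other. Finding a largest one is $\mathsf{APX}$-hard in simple polygons. The best published approximation factors are due to Browne, Kasthurirangan, Mitchell, and Polishchuk (FOCS 2023): $8$ for simple polygons, and $2$ for polygons weakly visible from a convex edge. Whether the latter class admits an approximation scheme has remained open.

We give a polynomial-time approximation scheme for this class and deduce a $(3+\varepsilon)$-approximation for all simple polygons. Points may be placed anywhere in the polygon, and the polygon need not be in general position. The proof rests on a recursive decomposition of hidden sets that contain interior points. It yields both an exact algorithm for finite candidate sets and a candidate set of polynomial size that contains a near-optimal solution.
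\end{abstract}

\section{Introduction}\label{sec:intro}

How many people can stand in a room so that none of them sees another? Shermer~\cite{She89} studied this question for polygonal rooms. Two points $p,q$ of a polygon $\pol$ \emph{see} each other if $[p,q]\subseteq\pol$, and a subset of $\pol$ is \emph{hidden} if no two of its points do. Hidden sets are thus the independent sets of the infinite visibility graph on all points of $\pol$. A convex subset of $\pol$ contains at most one point of a hidden set, so hidden sets also give the standard lower bound for the \textsc{Convex Cover} problem.

\begin{tcolorbox}[title={\textsc{Maximum Hidden Set}},colback=white,colbacktitle=white,coltitle=black,boxrule=0.4pt]
\textbf{Input:} A simple polygon $\pol$, given by $n$ vertices whose coordinates are rationals of at most $\tau$ bits.

\textbf{Output:} A largest set $H\subseteq\pol$ in which no two points see each other.
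\end{tcolorbox}

We write $\hs(\pol)$ for the optimum. A triangulation shows that $\hs(\pol)\le n-2$. An \emph{$\alpha$-approximation} returns a hidden set with at least $\hs(\pol)/\alpha$ points.

\subsection{Motivation and Related Work}

Shermer~\cite{She89} proved that the problem is $\mathsf{NP}$-hard. Eidenbenz~\cite{Eid02} showed that it is $\mathsf{APX}$-hard in simple polygons, and hard to approximate within some polynomial factor when holes are allowed. Recently, Meijer, Miltzow, Ockenfels, and Stojakovi\'c~\cite{MMOS26} proved $\exists\mathbb{R}$-completeness for polygonal domains.

The known approximation algorithms for simple polygons go through one special class. A polygon is \emph{weakly visible from a convex edge} $e$ if each of its points sees a point of $e$ and the interior angles at both ends of $e$ are at most $\pi$. Suri's window partition~\cite{Sur86} cuts every simple polygon into polygons of this kind.

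When only vertices may be chosen, Ghosh, Maheshwari, Pal, Saluja, and Veni Madhavan~\cite{GMPSV93} solved the weakly visible case exactly. Alegr\'ia, Bhattacharya, and Ghosh~\cite{ABG19} derived a $4$-approximation for the vertex version in simple polygons, by sorting the regions of the window partition into four classes of mutually invisible regions. In their work on colouring visibility graphs, Davies, Krawczyk, McCarty, and Walczak~\cite{DKMW21} used a partition of the vertices of this kind with only three classes.

For unrestricted points, the first approximation algorithm was found by Browne, Kasthurirangan, Mitchell, and Polishchuk~\cite{BKMP23}. In a polygon weakly visible from a convex edge, they use Dilworth's theorem to find $k$ hidden points on the boundary together with a cover by $2k$ convex sets. This gives the factor $2$ for that class and the factor $8$ for simple polygons. Browne's survey~\cite{Bro24} extends the method to further classes. We know of no published improvement of either factor.

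The weakly visible case is therefore the bottleneck, and it presents two obstacles. The existing algorithms depend on the order of points along the boundary, which says nothing about interior points. Moreover, the position of one point constrains the next, so it is not clear that any small set of candidate positions suffices. We ask:

\begin{quote}
\emph{Does \textsc{Maximum Hidden Set} have a polynomial-time approximation scheme in polygons weakly visible from a convex edge?}
\end{quote}

A related problem is \textsc{Maximum Witness Set}, where the visibility regions of the points must be pairwise disjoint. Das, Mondal, and Roy~\cite{DMR26} solved it in weakly visible polygons, and Jana, Pal, and Roy~\cite{JPR26} in simple polygons. We use two techniques from~\cite{JPR26}: dynamic programming that combines a root point with subproblems confined to \emph{caps}, and line arrangements on whose cells the visibility of a given region is constant. The visibility regions of hidden points may overlap, so the decomposition used there does not apply to our problem.

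\subsection{Our Results and Method}

All our algorithms are deterministic, work in the bit model, and output rational points. Throughout, $0<\varepsilon<1$.

\begin{theorem}\label{thm:main}
Given a simple polygon $\pol$, a hidden set with at least $\hs(\pol)/(3+\varepsilon)$ points can be found in $n^{\oo(1/\varepsilon)}\tau^{\oo(1)}$ time.
\end{theorem}

This follows from a positive answer to the question above.

\begin{theorem}\label{thm:ptas}
Given a simple polygon $\wv$ that is weakly visible from a convex edge, a hidden set with at least $(1-\varepsilon)\,\hs(\wv)$ points can be found in $n^{\oo(1/\varepsilon)}\tau^{\oo(1)}$ time.
\end{theorem}

By~\cite{Eid02}, Theorem~\ref{thm:ptas} cannot extend to all simple polygons unless $\mathsf{P}=\mathsf{NP}$. Its proof uses an exact algorithm for the discrete problem with interior points. General position is defined in Section~\ref{sec:prelim}.

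\begin{theorem}\label{thm:discrete}
Let $\wv$ be as in Theorem~\ref{thm:ptas}, and let $Q\subseteq\wv$ be a finite set of rational points in general position with positive weights. A hidden subset of $Q$ of maximum weight can be found in polynomial time.
\end{theorem}

We do not determine whether the continuous weakly visible case can be solved exactly in polynomial time, nor whether the factor $3$ is optimal. The proofs have four ingredients.

\medskip\noindent
\emph{Caps and shadows.}
A cap is a part of $\wv$ that a chord cuts off from the edge $e$. Given a hidden set in a cap, we rotate the line of the chord until it hits a point $z$ of the set. Each remaining point then lies either in a smaller cap or in the \emph{shadow} of $z$, which consists of the pockets of $z$ that lie behind $z$ as seen from $e$. These parts cannot see one another.

\medskip\noindent
\emph{Dynamic programming with one marker.}
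Different pockets in the shadow of $z$ may see each other. They must be treated together, and $z$ must be remembered while we do so. Shadows are nested, however, so only the most recent such point matters. A state consists of one cap and one point.

\medskip\noindent
\emph{A finite candidate set.}
Two hidden points may come into view of each other when they move within their cells of a fixed line arrangement. We show that in the recursion tree, all such pairs that leave a subtree can be removed by deleting three points. After deleting an $\varepsilon$-fraction of an optimal solution, we obtain groups of size $\oo(1/\varepsilon)$ that can be moved independently. Each group is then replaced by a precomputed one.

\medskip\noindent
\emph{Three classes of regions.}
For a simple polygon, we run the scheme in every region of the window partition and keep the best of three classes.

\paragraph*{Organization.}
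Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:caps} proves the decomposition, and Section~\ref{sec:dp} turns it into the exact algorithm. Section~\ref{sec:tree} breaks a hidden set into small independent groups. Section~\ref{sec:alg} gives the approximation algorithms and their analysis.

\section{Preliminaries}\label{sec:prelim}

Polygons are closed sets and may have vertices of angle $\pi$. We write $\inte X$ and $\overline X$ for the interior and the closure of a set $X$, and $e^\circ$ for an edge $e$ without its endpoints.

\begin{definition}
A point of $\inte\pol$ is \emph{generic} if it is on no line through two vertices. A finite set is in \emph{general position} if its points are generic and no line through two of them contains a vertex. A point $p$ \emph{clearly sees} $q$ if $[p,q]\subseteq\inte\pol$. Two subsets of $\inte\pol$ are \emph{separated} if no point of one clearly sees a point of the other.
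\end{definition}

A segment in $\pol$ that joins two interior points and touches the boundary contains a vertex. Hence, within a set in general position, seeing and clearly seeing are the same.

\begin{observation}\label{obs:perturb}
\begin{enumerate}
\item Some maximum hidden set is in general position and avoids any prescribed finite set of lines.
\item Suppose that given rational points satisfy given strict inequalities of degree at most two with rational coefficients. Let $V$ be a finite set of rational points. In polynomial time we can move the given points, preserving the inequalities, so that none is collinear with two points of $V$ and no two are collinear with a point of $V$.
\end{enumerate}
\end{observation}

\begin{proof}
The exterior of $\pol$ is open, so a hidden set stays hidden under small motions within $\pol$. This gives (1). For (2), compute a radius of polynomial bit length within which all points can move without violating the inequalities. Move the points one at a time. Each must avoid polynomially many lines, say $M$, so one of any $2M+1$ positions on a short parabolic arc is suitable.
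\end{proof}

A \emph{chord} is an open segment in $\inte\pol$ whose endpoints are on the boundary. It cuts $\pol$ into two simple polygons that intersect exactly in the closure of the chord. Their interiors are the \emph{sides} of the chord. A segment in $\inte\pol$ that meets a chord either lies in it or meets it in a single point.

We recall the structure of the region seen by a generic point $z$; see~\cite{Gho07}. The points of $\inte\pol$ that $z$ does not see form at most $n$ disjoint \emph{pockets}. A pocket $A$ is a side of a chord $w(A)$, its \emph{window}. The window lies on a ray from $z$, is seen by $z$, and has a vertex $r(A)$ as its endpoint nearer to $z$. Different windows lie on different rays.

\begin{lemma}\label{lem:triangles}
Let $b_1,b_2$ be points of one edge of $\pol$ that lie strictly on opposite sides of a line $\ell$, and let $b$ be the point where $\ell$ meets $[b_1,b_2]$. If $x_1,x_2\in\ell$ and the polygonal path $b_1x_1x_2b_2$ lies in $\pol$, then $b$ sees $x_1$ and $x_2$.
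\end{lemma}

\begin{proof}
The closed curve $b\,b_1x_1x_2b_2\,b$ lies in $\pol$. As a cycle, it is the sum of the boundaries of the triangles $bb_1x_1$ and $bx_2b_2$, which lie on opposite sides of $\ell$. So it has winding number $\pm1$ around every interior point of either triangle. The exterior of $\pol$ is connected and unbounded, so the winding number is zero there. Hence each nondegenerate triangle lies in $\pol$. The $i$th triangle is degenerate only if $x_i=b$.
\end{proof}

We also need a standard result of real algebraic geometry.

\begin{fact}[Basu, Pollack, and Roy~\cite{BPR96,BPR06}]\label{fact:sample}
Given $s$ polynomials of degree at most two in $m$ variables with integer coefficients of at most $\beta$ bits, one can compute in $(2s)^{\oo(m)}\beta^{\oo(1)}$ time a set of $(2s)^{\oo(m)}$ rational points with the following property. Every vector of nonzero signs that the polynomials attain in $\mathbb{R}^m$ is attained at one of these points.
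\end{fact}

The sampling algorithm in these references returns algebraic points of degree $2^{\oo(m)}$ and bit size $\beta2^{\oo(m)}$. Rounding them to $\beta2^{\oo(m)}$ bits preserves all nonzero signs, which gives the form stated here.

\section{Caps and Shadows}\label{sec:caps}

In Sections~\ref{sec:caps}--\ref{sec:tree}, the polygon $\wv$ is weakly visible from its convex edge $e$, and $U=\inte\wv$. The polygon lies in a closed half-plane bounded by the line of $e$.

A \emph{sight segment} of $p\in U$ is a segment $[b,p]$ with $b\in e^\circ$ and $(b,p]\subseteq U$. We call $b$ a \emph{foot} of $p$. Every generic point $p$ has a sight segment. Indeed, a segment in $\wv$ from $p$ to $e$ contains at most one vertex, and a slight rotation about $p$ moves it off that vertex.

\begin{definition}
A \emph{cap} is a side $K$ of a chord such that $\overline K\cap e^\circ=\emptyset$. The chord is its \emph{lid}, denoted by $\lid(K)$. We also regard $U$ as a cap, with lid $e^\circ$. Let $h(K)$ be the open half-plane, bounded by the line of the lid, that contains the points of $K$ next to the lid. An \emph{anchored cap} is a cap together with a vertex of $\wv$ on the line of its lid, called the \emph{anchor}. We anchor $U$ at an endpoint of $e$.
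\end{definition}

A chord with no endpoint in $e^\circ$ is the lid of exactly one cap. An anchor never belongs to the lid, and it need not be an endpoint of the lid.

\begin{lemma}\label{lem:cap}
Let $K$ be a cap.
\begin{enumerate}
\item Every sight segment of a point of $K$ meets $\lid(K)$. If $K\ne U$, its foot lies outside $\overline{h(K)}$.
\item $K$ is a connected component of $U\cap h(K)$.
\item If a point of $K$ clearly sees $q\in\overline{h(K)}$, then $q\in K\cup\lid(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $K=U$ is trivial. Otherwise a sight segment of $p\in K$ starts outside $\overline K$. It therefore crosses the lid, exactly once and towards $h(K)$. This proves (1) and shows that all generic points of $K$ lie in $h(K)$. They are dense in the open set $K$, so $K\subseteq h(K)$. The boundary of $K$ within $U$ is the lid, which misses $h(K)$. This gives (2). For (3), if $p\in K$ clearly sees $q$, then $[p,q)\subseteq U\cap h(K)$, and so $[p,q)\subseteq K$.
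\end{proof}

\begin{definition}
Let $z$ be generic. A \emph{sight ray} of $z$ is an open ray from $z$ that points directly away from a foot of $z$. A pocket of $z$ is a \emph{shadow pocket} if its window lies on a sight ray. The \emph{shadow} $D(z)$ is the union of the shadow pockets of $z$.
\end{definition}

For the next three lemmas, fix a cap $K$ with anchor $r$ and a generic point $z\in K$. Let $\ell$ be the line through $r$ and $z$. The lid of $K$ lies strictly on one side of $\ell$. Let $g$ be the open half-plane on the other side. A sight segment of $z$ meets $\lid(K)$ and ends on $\ell$. Hence
\begin{equation}\label{eq:feet}
\text{the feet of $z$ lie outside $\overline g$, and the sight rays of $z$ lie in $g$.}
\end{equation}

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item Every component $C$ of $K\cap g$ is a cap with $h(C)=g$, and its lid lies on the ray from $r$ through $z$. Exactly one component, denoted by $C_z$, has $z$ on its lid.
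\item Let $A$ be a pocket of $z$ that meets $C_z$ or is a shadow pocket. Then $A\cup w(A)\subseteq C_z$, and $A$ is a cap with lid $w(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\lid(K)$ misses $g$, the set $C$ is also a component of $U\cap g$. Take a generic point $p\in C$ and a sight segment of $p$. After meeting $\lid(K)$, this segment stays in $K$ and crosses $\ell$ once, at a point of some chord $c\subseteq\ell$. The chord $c$ misses $\lid(K)$, so $c\subseteq K\subseteq h(K)$. In particular, it lies on the stated ray.

No endpoint of $c$ is in $e^\circ$. For $K\neq U$ this holds because $\overline K$ misses $e^\circ$, and for $K=U$ because $\ell$ does. So $c$ is the lid of a cap $C'$. The sight segment crosses $c$ exactly once, so $p\in C'$ and $h(C')=g$. By Lemma~\ref{lem:cap}(2), $C'=C$.

Finally, the points of $g$ close to $z$ all lie in one component. It is the only component with $z$ on its boundary.

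(2) We first show that $w(A)\subseteq C_z$. Suppose that $A$ meets $C_z$. The connected set $C_z$ also contains points close to $z$, which are outside $A$. So it meets $w(A)$. The window then lies on a ray from $z$ into $g$. It is a connected subset of $U\cap g$, and hence lies in $C_z$.

Suppose instead that $A$ is a shadow pocket, and let $x\in w(A)$. By~\eqref{eq:feet}, the segment $(z,x]$ lies in $\wv\cap g$. It starts in $C_z$ and misses the closure of $\lid(C_z)$, so it stays in $\overline{C_z}$. As $x\in U\cap g$, we get $x\in C_z$.

In both cases, the connected set $U\setminus C_z$ contains $z$ and misses $w(A)$. It therefore misses $A$. Thus $A\subseteq C_z$, and $\overline A$ misses $e^\circ$.
\end{proof}

We anchor the components of $K\cap g$ at $r$, and each pocket $A\subseteq C_z$ at $r(A)$. Taking $K=U$ shows that every shadow pocket of a generic point is an anchored cap. Applying the lemma once more, to such a pocket, gives the second part of the following observation.

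\begin{observation}\label{obs:nest}
Let $y,z$ be generic. Every anchored cap that contains $z$ contains $D(z)$. In particular, if $z\in D(y)$, then $D(z)$ lies in the shadow pocket of $y$ that contains $z$.
\end{observation}

\begin{lemma}\label{lem:order}
Let $A,A'\subseteq C_z$ be distinct pockets of $z$ that are not both shadow pockets. Then $w(A')\subseteq h(A)$ or $w(A)\subseteq h(A')$.
\end{lemma}

\begin{proof}
Assume that $A$ is not a shadow pocket. We claim that every sight ray of $z$ lies in $h(A)$.

Let $m$ be the line of $w(A)$, which passes through $z$. Take a sight segment of a generic point of $A$. Let $b_1$ be its foot, and let $x$ be the point where it crosses $w(A)$. By Lemma~\ref{lem:cap}(1), applied to $A$ and to $C_z$, the point $b_1$ lies outside $\overline{h(A)}$ and outside $\overline g$.

Suppose that some foot $b_2$ of $z$ lies in $\overline{h(A)}$. Then $m$ meets $[b_1,b_2]$ at a point $b\in e^\circ$. This point sees $z$: either $b=b_2$, or Lemma~\ref{lem:triangles} applies to the path $b_1xzb_2$. By~\eqref{eq:feet}, $b_2\notin\overline g$, and so $b\notin\overline g$. Since $w(A)\subseteq g$, the point $z$ lies between $b$ and $r(A)$. As $z$ is generic, $r(A)$ is the only vertex on $m$. So $[b,z]$ is a sight segment, and $A$ is a shadow pocket. This contradiction shows that all feet of $z$ are outside $\overline{h(A)}$, which proves the claim.

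If $A'$ is a shadow pocket, the claim gives $w(A')\subseteq h(A)$. Otherwise it applies to both pockets, and by~\eqref{eq:feet} the set $g\cap h(A)\cap h(A')$ is nonempty. Describe the rays from $z$ into $g$ by angles in $(0,\pi)$. By symmetry, assume that $w(A)$ and $w(A')$ have angles $\theta<\theta'$. If the conclusion fails, then $g\cap h(A)$ consists of the angles in $(0,\theta)$, and $g\cap h(A')$ of those in $(\theta',\pi)$. These sets are disjoint, a contradiction.
\end{proof}

\begin{definition}
The \emph{side caps} of $z$ in $K$ are the components of $K\cap g$ other than $C_z$, together with the pockets of $z$ in $C_z$ that are not shadow pockets. We denote this family of $\oo(n)$ anchored caps by $\cS(K,z)$. The \emph{parts} of $(K,z)$ are the set $\{z\}$, the shadow $D(z)$, and the side caps.
\end{definition}

\begin{lemma}\label{lem:parts}
The parts of $(K,z)$ lie in $K$ and are pairwise separated. They cover all points of $K\cap g$ that $z$ does not see.
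\end{lemma}

\begin{proof}
Containment and covering follow from Lemma~\ref{lem:split}. By Lemma~\ref{lem:cap}(3), a component other than $C_z$ is separated from $z$ and from all other components. The point $z$ is separated from its pockets. It remains to consider two pockets as in Lemma~\ref{lem:order}, say with $w(A')\subseteq h(A)$. A segment in $U$ from $A$ to $A'$ would contain a point of $w(A')$. This point lies in $h(A)$ but not in $A$, contrary to Lemma~\ref{lem:cap}(3).
\end{proof}

\begin{definition}
Let $K$ be a cap with anchor $r$, and let $S\subseteq K$ be a nonempty hidden set in general position. The \emph{pivot} of $S$ in $K$ is the point $z\in S$ for which the ray from $r$ through $z$ makes the smallest angle with the ray from $r$ that contains $\lid(K)$.
\end{definition}

These angles are distinct, and they lie in $(0,\pi)$ because $S\subseteq h(K)$. So $S\setminus\{z\}\subseteq g$, and Lemma~\ref{lem:parts} gives the following.

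\begin{observation}\label{obs:pivot}
If $z$ is the pivot of $S$ in $K$, then every point of $S$ lies in exactly one part of $(K,z)$.
\end{observation}

\section{Dynamic Programming over Caps}\label{sec:dp}

Let $Q\subseteq U$ be a set of $N$ points in general position, with positive weights $\omega$. We introduce a symbol $\bot$ and put $D(\bot)=U$.

\begin{definition}
A \emph{state} is a pair $(K,y)$, where $y\in Q\cup\{\bot\}$ is the \emph{marker}, and $K$ is either $U$ or an anchored cap whose lid is collinear with a point of $Q$. Put $Q(K,y)=Q\cap K\cap D(y)$. Let $f(K,y)$ be the maximum weight of a hidden subset of $Q(K,y)$.
\end{definition}

\begin{lemma}\label{lem:rec}
If $Q(K,y)=\emptyset$, then $f(K,y)=0$. Otherwise
\[
f(K,y)=\max_{z\in Q(K,y)}\Big(\omega(z)+f(K,z)+\sum_{A\in\cS(K,z)}f(A,y)\Big).
\]
Every pair on the right is a state whose point set is a proper subset of $Q(K,y)$.
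\end{lemma}

\begin{proof}
Let $z\in Q(K,y)$. The lid of each side cap is collinear with $z$, so the pairs on the right are states. By Observation~\ref{obs:nest}, $D(z)\subseteq K\cap D(y)$. Hence $Q(K,z)$ and all sets $Q(A,y)$ are subsets of $Q(K,y)\setminus\{z\}$.

Choose a hidden subset of each of these sets. By Lemma~\ref{lem:parts} and general position, their union together with $z$ is hidden. So the left side is at least the right side.

Conversely, let $S$ be an optimal set for $(K,y)$, and let $z$ be its pivot in $K$. By Observation~\ref{obs:pivot}, $S$ is the disjoint union of $\{z\}$, the set $S\cap D(z)\subseteq Q(K,z)$, and the sets $S\cap A\subseteq Q(A,y)$ for $A\in\cS(K,z)$. This gives the other inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
There are at most $nN$ lines through a vertex and a point of $Q$. Each contains one vertex and at most $n$ chords. So there are $\oo(n^2N^2)$ states. We evaluate them by Lemma~\ref{lem:rec}, in increasing order of $|Q(K,y)|$. A state involves at most $N$ choices of $z$, each with $\oo(n)$ terms. All caps, pockets, and shadows are bounded by lines through two input points, and can be computed in polynomial time. The optimum is $f(U,\bot)$, and the recorded maximizers yield an optimal set.
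\end{proof}

\section{Hidden Set Tree}\label{sec:tree}

We now study how far the points of a hidden set can be moved.

\begin{definition}
Let $L_1$ be the set of lines through two vertices of $\wv$. The components of $U\setminus\bigcup L_1$ are the \emph{coarse cells}. They are open convex polygons, and $\cell(p)$ denotes the one containing a generic point $p$. Let $V_2$ consist of the vertices of $\wv$ and the corners of all coarse cells, and let $L_2$ be the set of lines through two points of $V_2$. The components of $U\setminus\bigcup L_2$ are the \emph{fine cells}.
\end{definition}

We have $L_1\subseteq L_2$ and $|L_2|=\oo(n^8)$.

\begin{lemma}\label{lem:fine}
Let $c$ be a coarse cell, and let $p,p'$ lie in the same fine cell. If $p$ clearly sees a point of $c$, then so does $p'$.
\end{lemma}

\begin{proof}
We may assume that $p\notin c$, and hence $p\notin\overline c$. Let $E$ be the set of edges of $\wv$ whose lines separate $p$ from $c$. For $x\in c$, the segment $[p,x]$ meets no edge outside $E$. It meets an edge of $E$ exactly when its direction lies in the closed angular interval that the edge subtends at $p$. So $p$ clearly sees a point of $c$ exactly when these intervals do not cover the open interval subtended by $c$.

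All these intervals end at directions to points of $V_2$. While $p$ moves within its fine cell, $E$ is fixed, and no two such directions become equal or opposite. Their cyclic order is therefore constant, and so is the covering condition.
\end{proof}

For the rest of this section, fix a nonempty hidden set $H$ in general position that avoids the lines of $L_2$.

\begin{definition}
Two distinct points $p,q\in H$ are \emph{linked} if $p$ clearly sees a point of $\cell(q)$ and $q$ clearly sees a point of $\cell(p)$.
\end{definition}

Lemma~\ref{lem:fine} has the following consequence.

\begin{observation}\label{obs:unlinked}
If $p,q\in H$ are distinct and not linked, then their fine cells are separated.
\end{observation}

To locate the linked pairs, we need to know how cells can protrude from a cap.

\begin{definition}
Let $K$ be a cap with anchor $r$. A \emph{portal} of $K$ is a point $p\in H\cap K$ with $\cell(p)\not\subseteq K$. The lines of $L_1$ through $r$ divide the plane into open convex \emph{sectors}, none of which contains a vertex. If $\lid(K)$ is not on a line of $L_1$, let $\sigma(K)$ be the sector that contains it, and let $-\sigma(K)$ be the opposite sector. In this case, let $T(K)$ be the component of $U\cap\sigma(K)$ that contains the lid.
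\end{definition}

\begin{lemma}\label{lem:portal}
An anchored cap $K$ has at most one portal. If its lid is not on a line of $L_1$, then the following hold as well.
\begin{enumerate}
\item $T(K)$ is convex and contains every coarse cell that meets $\lid(K)$. In particular, every coarse cell that meets $K$ lies in $K\cup T(K)$.
\item Let $x\in U\cap\overline{h(K)}$ lie outside $K\cup\lid(K)$ and outside $\overline{-\sigma(K)}$. Then $x$ clearly sees no point of $K\cup T(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cell of a portal meets the lid. So there is no portal if the lid is on a line of $L_1$. Assume that it is not, and put $\sigma=\sigma(K)$.

(1) An edge that meets $\sigma$ has no endpoint in $\sigma$, so it contains the entire intersection of its line with $\sigma$. Hence the edges cut $\sigma$ into convex pieces, one of which is $T(K)$. A coarse cell that meets the lid is a connected subset of $U\cap\sigma$, and thus lies in $T(K)$. All portals therefore lie in the convex set $T(K)$, which contains at most one point of $H$.

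(2) By Lemma~\ref{lem:cap}(3), $x$ clearly sees no point of $K$. Suppose that it clearly sees some $t\in T(K)\setminus K$. The convex set $T(K)\cap h(K)$ meets $K$, so it lies in $K$ by Lemma~\ref{lem:cap}(2). Thus $t\notin h(K)$, and $[t,x]$ meets the line of the lid. Let $x_0$ be the first such point.

If $x_0\in\sigma$, then $[t,x_0]\subseteq U\cap\sigma$, so $x_0\in T(K)$. By convexity of $T(K)$, the point $x_0$ lies on the lid. From there the segment either runs along the lid or enters $K$ and stays in $K$. So $x\in K\cup\lid(K)$, a contradiction.

Otherwise $x_0\ne t$ and $x_0\in\overline{-\sigma}$. With the origin at the anchor, we have $x=(1+\lambda)x_0+\lambda(-t)$ for some $\lambda\ge0$. Both $x_0$ and $-t$ lie in the convex cone $\overline{-\sigma}$. So $x\in\overline{-\sigma}$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:linked}
Let $K$ be an anchored cap and let $z\in H\cap K$. Suppose that $p,q\in H$ are linked and lie in different parts of $(K,z)$. Then one of them is $z$, and the other is the portal of a pocket of $z$ in $C_z$.
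\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:split}. All lids considered below are collinear with the generic point $z$, so none is on a line of $L_1$. Up to exchanging $p$ and $q$, there are three cases.

\emph{Case 1: $q$ lies in a component $A\neq C_z$ of $K\cap g$.}
All components have the same sector $\sigma$, and $z\in\sigma$. Either $p=z$, or $p$ lies in a component $C\ne A$. In the second situation $\cell(p)\not\subseteq C$, because $A$ and $C$ are separated. Then $p\in T(C)$. So $p\in\sigma$ in both situations, and hence $p\notin\overline{-\sigma}$. By Lemma~\ref{lem:portal}(2), $p$ clearly sees no point of $A\cup T(A)$. This set contains $\cell(q)$, a contradiction.

\emph{Case 2: $q\in A$ and $p\in A'$, for distinct pockets $A,A'\subseteq C_z$.}
They are not both shadow pockets. By Lemma~\ref{lem:order} and symmetry, assume that $w(A')\subseteq h(A)$. Let $x\in w(A')$. The point $z$ lies in the open sector $-\sigma(A)$, and the vertex $r(A')$ lies strictly between $z$ and $x$. Since this sector is convex and contains no vertex, $x\notin\overline{-\sigma(A)}$.

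Lemma~\ref{lem:portal}(2) now shows that $w(A')$ is separated from $A\cup T(A)$. The latter set is connected, misses $w(A')$, and contains points outside $A'$. So it misses $A'$. Any segment in $U$ from $p$ to $A\cup T(A)$ would therefore cross $w(A')$, which is impossible. As $\cell(q)\subseteq A\cup T(A)$, this is a contradiction.

\emph{Case 3: $p=z$, and $q$ lies in a pocket $A\subseteq C_z$.}
The point $z$ sees a point of $\cell(q)$ but no point of $A$. So $q$ is the portal of $A$.
\end{proof}

\begin{definition}
The rooted tree $\cT(H)$ has node set $H$ and is built by the following recursion, starting from $(U,H)$. Given an anchored cap $K$ and a nonempty set $S\subseteq H\cap K$, make the pivot $z$ of $S$ in $K$ the root, and put $K_z=K$ and $S_z=S$. For each $A\in\cS(K,z)$ that meets $S$, attach the tree built from $(A,S\cap A)$. If $D(z)$ meets $S$, also attach the tree built from $(K,S\cap D(z))$. We call the last one the \emph{shadow branch} of $z$.
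\end{definition}

By Observation~\ref{obs:pivot}, $S_z$ consists of $z$ and its descendants. If $x\in S_z$, then $K_x\subseteq K_z$. Applying Lemma~\ref{lem:linked} at the lowest common ancestor of a linked pair gives the next observation.

\begin{observation}\label{obs:ancestor}
Every linked pair consists of a node $z$ and a descendant of $z$ that is the portal of a pocket of $z$. This pocket is either a shadow pocket or a member of $\cS(K_z,z)$.
\end{observation}

\begin{lemma}\label{lem:cut}
For every $x\in H$ there is a set $X_x\subseteq H$ of at most three points that meets every linked pair with exactly one point in $S_x$.
\end{lemma}

\begin{proof}
Let $y_1,y_2,\ldots$ be the ancestors of $x$ whose shadow branch contains $x$, listed from $x$ towards the root. Then $y_i\in D(y_{i+1})$. Let $B_i$ be the shadow pocket of $y_{i+1}$ that contains $y_i$. Observation~\ref{obs:nest} gives
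\begin{equation}\label{eq:chain}
S_x\subseteq D(y_1)\subseteq B_1\subseteq D(y_2)\subseteq B_2\subseteq\cdots.
\end{equation}
Let $X_x$ consist of $y_1$, the portal of $K_x$, and the portal of $B_1$, omitting any that do not exist.

Consider a linked pair with exactly one point in $S_x$. By Observation~\ref{obs:ancestor}, it consists of a proper ancestor $z$ of $x$ and a point $q\in S_x$ that is the portal of a pocket $A$ of $z$.

If $A\in\cS(K_z,z)$, then $x$ lies in the subtree built from $A$, so $q\in K_x\subseteq A$. Since $\cell(q)\not\subseteq A$, the point $q$ is the portal of $K_x$.

Otherwise $A$ is a shadow pocket, and $z=y_i$ for some $i$. If $i=1$, then $z\in X_x$. If $i\ge2$, then~\eqref{eq:chain} shows that $A=B_{i-1}$ and $q\in B_1\subseteq A$. So $q$ is the portal of $B_1$.
\end{proof}

\begin{lemma}\label{lem:groups}
Let $k\ge1$ be an integer. After deleting at most $4\lfloor |H|/k\rfloor$ points, $H$ can be partitioned into groups of fewer than $k$ points such that no two points of different groups are linked.
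\end{lemma}

\begin{proof}
As long as the tree has at least $k$ nodes, choose a deepest node whose current subtree has at least $k$ nodes. Mark this node and detach its subtree. At most $\lfloor |H|/k\rfloor$ nodes are marked. Removing the marked nodes from the original tree $\cT(H)$ leaves components with fewer than $k$ nodes each.

For every marked node $x$, delete $x$ and $X_x$, where $X_x$ refers to the original tree. Group the surviving points by component. Suppose that two survivors $z,q$ are linked, with $q$ a descendant of $z$. If they are in different components, the path between them has a marked inner node $x$. Then $q\in S_x$ and $z\notin S_x$. By Lemma~\ref{lem:cut}, one of them was deleted, a contradiction.
\end{proof}

\section{Algorithm for Approximating Maximum Hidden Set}\label{sec:alg}

\paragraph*{Obtaining the candidates.}
Fix $k\le n$, and let $p_1,\ldots,p_k$ be variable points of the plane. Let $\mathcal F_k$ be the following family of polynomials in their $2k$ coordinates:
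\begin{itemize}
\item for each $i$ and each line of $L_2$, an affine function defining that line, evaluated at $p_i$;
\item for each $i<j$ and each vertex $v$ of $\wv$, the orientation determinant of $(p_i,p_j,v)$.
\end{itemize}
There are $n^{\oo(1)}$ polynomials, all of degree at most two. When their signs are nonzero, they determine whether $p_i\in U$, and if so, its fine cell. They also determine which edges the segment $[p_i,p_j]$ crosses, and thus whether $p_i$ sees $p_j$.

Apply Fact~\ref{fact:sample} to $\mathcal F_k$ to obtain $n^{\oo(k)}$ sample tuples. Perturb all their points by Observation~\ref{obs:perturb}(2), where $V$ is the vertex set of $\wv$, preserving the nonzero signs of each tuple. Let $Q_k$ be the set of resulting points that lie in $U$. It is in general position.

\begin{lemma}\label{lem:candidates}
The set $Q_k$ contains a hidden set of size at least $\hs(\wv)-4\lfloor\hs(\wv)/k\rfloor$.
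\end{lemma}

\begin{proof}
By Observation~\ref{obs:perturb}(1), there is a maximum hidden set $H$ in general position that avoids the lines of $L_2$. Apply Lemma~\ref{lem:groups}. Extend each group by auxiliary points to a $k$-tuple at which no polynomial of $\mathcal F_k$ vanishes. Take a sample tuple with the same signs, and replace each point of the group by the corresponding point of the sample.

Every point stays in its fine cell. Two points of one group remain distinct and hidden from each other, because the signs are preserved. Two points of different groups lie in separated fine cells, by Observation~\ref{obs:unlinked}. So they are distinct, and by general position they do not see each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Put $k=\min\{\lceil4/\varepsilon\rceil,n\}$, and apply Theorem~\ref{thm:discrete} to $Q_k$ with unit weights. The loss in Lemma~\ref{lem:candidates} is at most $\varepsilon\,\hs(\wv)$; for $k=n$ it is zero, since $\hs(\wv)<n$. The set $Q_k$ is computed in $n^{\oo(k)}\tau^{\oo(1)}$ time, and the dynamic program takes time polynomial in its encoding length.
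\end{proof}

\paragraph*{Partitioning a simple polygon.}
We use the standard description of the region that is weakly visible from an edge.

\begin{fact}[\cite{Sur86,GHLST87,Gho07}]\label{fact:weak}
Let $e$ be an edge of a simple polygon $\cR$. Let $\wv(\cR,e)$ be the closure of the set of points $p$ such that $(b,p]\subseteq\inte\cR$ for some $b\in e^\circ$. Then $\wv(\cR,e)$ is a simple polygon and can be computed in polynomial time. It arises from $\cR$ by cutting off subpolygons with disjoint interiors along chords, called its \emph{windows}. Each window lies on a segment in $\cR$ that starts on $e$, and the window begins at a reflex vertex of $\cR$. Its line contains a second vertex of $\cR$.
\end{fact}

The polygon $\wv(\cR,e)$ lies on one side of the line of $e$, so it is weakly visible from the convex edge $e$. We call $e$ its \emph{base}. Direct each window away from $e$. The window is \emph{left} or \emph{right} according to the side on which it cuts off its subpolygon.

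The \emph{window partition}~\cite{Sur86} of $\pol$ starts with $\wv(\pol,e)$ for an arbitrary edge $e$. It then recurses in each subpolygon that was cut off, with the window as the new base. This produces a rooted tree of $\oo(n)$ \emph{regions}, each with $\oo(n)$ vertices. Give the root colour $0$. A child of a region of colour $i$ receives colour $i+1$ if its base is a left window, and $i-1$ if it is a right window, modulo $3$.

The independence properties in the next lemma are known~\cite{ABG19,BKMP23}, and the use of three classes appears in~\cite{DKMW21} for boundary points. We include a proof that covers interior points.

\begin{lemma}\label{lem:colour}
The interiors of two distinct regions of the same colour are separated in $\pol$.
\end{lemma}

\begin{proof}
Consider a segment in $\inte\pol$ that joins the interiors of two distinct regions. It crosses each window at most once, so the regions it visits form a path in the tree. It cannot cross both the base of a region and a window of that region. Otherwise the points just beyond that window would belong to the region by definition. Hence the two regions are either parent and child, or siblings. They can have the same colour only if they are siblings whose bases are both left or both right.

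Suppose that $[p,q]$ joins two such siblings, with parent $\wv(\cR,e)$. After a small perturbation, its line $\ell$ contains no vertex of $\cR$. The segment lies in $\inte\cR$ and crosses the two windows at points $x_1$ and $x_2$. It leaves one subpolygon and enters the other, so the two directed windows cross $\ell$ in opposite senses. Extend them backwards to points $b_1,b_2\in e$, as in Fact~\ref{fact:weak}. These points lie strictly on opposite sides of $\ell$.

By Lemma~\ref{lem:triangles}, a point $b\in\ell\cap e^\circ$ sees $x_1$ in $\cR$, and hence sees $p$. Since $\ell$ contains no vertex, $(b,p]\subseteq\inte\cR$. So $p\in\wv(\cR,e)$, a contradiction.
\end{proof}

\begin{algorithm}[ht]
\caption{Hidden set in a simple polygon}\label{alg:main}
\KwIn{a simple polygon $\pol$ and a rational $\varepsilon\in(0,1)$}
\KwOut{a hidden set with at least $\hs(\pol)/(3+\varepsilon)$ points}
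Compute and colour the regions $\wv_1,\ldots,\wv_t$ of the window partition\;
\For{$j=1,\ldots,t$}{
  $k\gets\min\{\lceil16/\varepsilon\rceil,\ \text{number of vertices of }\wv_j\}$\;
  Compute the candidate set $Q_k$ of $\wv_j$\;
  Compute a largest subset $H_j\subseteq Q_k$ that is hidden in $\wv_j$, using Lemma~\ref{lem:rec}\;
}
Let $H$ be the union of the sets $H_j$ over the colour with the most points\;
Perturb $H$ into general position in $\pol$, keeping each $H_j$ hidden and interior to $\wv_j$\;
\Return $H$\;
\end{algorithm}

\paragraph*{Description of Algorithm~\ref{alg:main}.}
Lines 2--5 run the scheme of Theorem~\ref{thm:ptas} with parameter $\varepsilon/4$ in each region. Line 6 selects a family of pairwise separated regions. Line 7 rules out segments that graze the boundary of $\pol$. It applies Observation~\ref{obs:perturb}(2), preserving the orientation of every triple formed by one or two points of $H_j$ and vertices of $\wv_j$.

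\begin{proof}[Proof of Theorem~\ref{thm:main}]
Two output points from different regions do not see each other, by Lemma~\ref{lem:colour} and general position. A segment in $\inte\pol$ between two interior points of one region stays in that region, because it cannot cross a window twice. So two output points from the same region do not see each other either. Thus $H$ is hidden.

Choose a maximum hidden set of $\pol$ that avoids the boundary and all windows. Its intersection with each region is hidden in that region, so $\hs(\pol)\le\sum_j\hs(\wv_j)$. By Theorem~\ref{thm:ptas},
\[
|H|\ \ge\ \frac13\sum_j|H_j|\ \ge\ \frac{1-\varepsilon/4}{3}\,\hs(\pol)\ \ge\ \frac{\hs(\pol)}{3+\varepsilon}.
\]

(Running time.) Every reflex vertex of a subpolygon in the window partition is a vertex of $\pol$. So each new vertex is the intersection of an edge of $\pol$ with a line through a vertex of $\pol$ and an earlier vertex. In homogeneous integer coordinates, this adds $\oo(\tau)$ bits per level. All regions therefore have coordinates of $\oo(n\tau)$ bits. The $\oo(n)$ applications of Theorem~\ref{thm:ptas} and the final perturbation take $n^{\oo(1/\varepsilon)}\tau^{\oo(1)}$ time in total.
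\end{proof}

For a finite candidate set, the term $\varepsilon$ disappears.

\begin{corollary}
Let $Q$ be a finite set of rational points in general position in a simple polygon, with positive weights. A hidden subset of $Q$ with at least one third of the maximum weight can be found in polynomial time.
\end{corollary}

\begin{proof}
Visibility within $Q$ is determined by nonzero orientation signs. By Observation~\ref{obs:perturb}(2), we can preserve these signs and move $Q$ into general position with respect to the vertices of all regions. Apply Theorem~\ref{thm:discrete} in each region, and return the original points of the heaviest colour class.
\end{proof}

\end{document}
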